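\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\hW}{\hat W}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[The eigenvalue formula]{A direct proof of the eigenvalue formula
for hyperbolic sets on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Pinto and Rand that a
hyperbolic basic set of a surface diffeomorphism carries an invariant
probability measure absolutely continuous with respect to Hausdorff
measure exactly when $\lambda_s^{\delta_s}\lambda_u^{\delta_u}=1$ at all
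periodic points. We work with the Hausdorff measure itself: we estimate
its Jacobian, and we show that every invariant density is bounded away
from zero and infinity. The proof uses no Markov partitions, Gibbs
measures, entropy or ergodic theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(f,\Lambda)$ is a $C^{1+}$ \emph{hyperbolic diffeomorphism}.
This means that:
\begin{enumerate}
\item $f$ is a diffeomorphism of class $C^{1+\alpha}$, $\alpha>0$, of a
compact $C^{1+\alpha}$ surface $M$;
\item $\Lambda\subset M$ is a compact invariant hyperbolic set, with
stable and unstable line bundles $E^s$ and $E^u$;
\item $\Lambda$ has a local product structure, and $f|\Lambda$ is
topologically transitive, that is, some forward orbit is dense.
\end{enumerate}
Anosov diffeomorphisms, codimension one attractors and repellers, and
horseshoes are all included, and we shall not need to distinguish them.

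Write $\delta_s$ and $\delta_u$ for the Hausdorff dimensions of the
intersections of $\Lambda$ with the local stable and unstable leaves. The
\emph{Hausdorff measure on} $\Lambda$ is
$H=\cH^{\delta_s+\delta_u}|\Lambda$. We shall prove that $H$ is positive
and finite, so that $\delta_s+\delta_u$ is the dimension of $\Lambda$. If
$x$ has period $p$, let $\lambda_s(x)<1<\lambda_u(x)$ be the moduli of the
eigenvalues of $Df^p_x$. Liv\v sic and Sinai \cite{LS} characterised the
transitive Anosov diffeomorphisms with an absolutely continuous invariant
measure by their periodic data. Pinto and Rand \cite[Theorem 1.1]{PR}
found the following extension.

\begin{theorem}[Pinto--Rand]\label{main}
There is an $f$-invariant probability measure on $\Lambda$ absolutely
continuous with respect to $H$ if, and only if,
\begin{equation}\label{formula}
\lambda_s(x)^{\delta_s}\lambda_u(x)^{\delta_u}=1
\quad\text{for all periodic points } x\in\Lambda .
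\end{equation}
\end{theorem}

In \cite{PR} this is stated for each $C^{1+}$ hyperbolic diffeomorphism in
a given topological conjugacy class, which amounts to the same thing. Our
purpose is to give a short and direct proof. It also yields the following
complement.

\begin{theorem}\label{complement}
When it exists, the measure in Theorem \ref{main} is unique, and its
density with respect to $H$ is essentially bounded away from $0$ and
$\infty$.
\end{theorem}

Both theorems are proved in Section \ref{sec:final}. The moduli spaces
that are also constructed in \cite{PR} are not discussed here.

\subsection{Earlier proofs}
Pinto and Rand pass to self-renormalisable structures on stable and
unstable train-tracks, using a Markov partition and the $C^{1+}$
smoothness of the holonomies \cite{PRhol}. They attach a Gibbs measure to
each structure, and compare the two measures by means of ratio
decompositions and Liv\v sic's theorem.

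The shortest other derivation known to us is through the thermodynamic
formalism. McCluskey and Manning \cite{MM} identified $\delta_s$ and
$\delta_u$ as zeros of pressure functions. By Young's dimension formula
\cite{Young}, an invariant measure of full dimension is then an
equilibrium state for both of the corresponding potentials. Uniqueness of
equilibrium states and the criterion for two of them to coincide
\cite{Bowen}, together with Liv\v sic's theorem \cite{Livsic}, show that
such a measure exists exactly when \eqref{formula} holds; see the survey
\cite{Barreira}. It remains to compare this measure with $H$, using the
Gibbs property and the Lipschitz product structure, as in \cite{Pesin}.
Climenhaga, Pesin and Zelerowicz \cite{CPZ} dispense with Markov
partitions in the construction of equilibrium states. They use leaf
measures of Hausdorff type, defined in terms of the pressure.

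\subsection{The Jacobian of the Hausdorff measure}
We construct no equilibrium states. For $n\in\Z$ and $\iota\in\{s,u\}$, put
\[
J^\iota_n(x)=\|Df^n|E^\iota_x\|,\qquad
\Delta_n=(J^s_n)^{\delta_s}(J^u_n)^{\delta_u}.
\]
In Section \ref{sec:geom} we observe that every leaf segment contains a
scaled copy of every other, and deduce that $\Delta_n$ is the Jacobian of
$f^n$ with respect to $H$, up to a factor bounded independently of $n$. In
Section \ref{sec:eig} we check that \eqref{formula} holds exactly when
$\Delta_n$ is uniformly bounded away from $0$ and $\infty$. Averaging the
iterates of $H$ then gives an invariant measure. For the converse, we
approximate an invariant density in $L^1$ by a continuous one and push
this forward. The error does not grow, while the approximation becomes
constant along local unstable leaves up to a bounded factor. Pushing
backward does the same along stable leaves. So the invariant density is
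bounded away from $0$ and $\infty$, and hence so is $\Delta_n$.

Apart from basic measure theory, we quote only the three textbook facts on
hyperbolic sets in Section \ref{sec:facts} and the density theorem for
Hausdorff measures in Section \ref{sec:jac}. What we offer is the route;
the individual techniques are classical. Lemmas \ref{distortion} and
\ref{holonomy} are well known, the second being a weak form of the result
of \cite{PRhol}. Lemma \ref{regular} uses the implicit method of
McLaughlin \cite{McL} and Falconer \cite{Falconer} for quasi-self-similar
sets. Lemma \ref{periodic} is the closing argument of Liv\v sic
\cite{Livsic}. Lemma \ref{density} combines an $L^1$ approximation, of the
kind used by Lasota and Yorke \cite{LY} for expanding maps, with Hopf's
passage along stable and unstable leaves \cite{Hopf}. All of them are
proved in full.

\section{Hyperbolic diffeomorphisms}

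\subsection{Notation}
Fix a H\"older Riemannian metric on $M$ adapted to $\Lambda$. Another
choice changes $H$ by a bounded factor and so does not affect the
theorems. Let $d$ be the distance on $M$, let $d_\iota$ be arc length
along the $\iota$-leaves, and let $L\ge1$ bound $\|Df\|$ and
$\|Df^{-1}\|$. For $x\in\Lambda$, let $\hW^\iota(x,r)$ be the closed arc
with centre $x$ and $d_\iota$-radius $r$ in the $\iota$-leaf of $x$, and
define the \emph{leaf segment}
\[
W^\iota(x,r)=\hW^\iota(x,r)\cap\Lambda .
\]
We write $a\asymp b$ if $C^{-1}b\le a\le Cb$, where, unless we say
otherwise, $C\ge 1$ depends only on $(f,\Lambda)$ and the metric.
Replacing $f$ by $f^{-1}$ preserves our hypotheses and interchanges $s$
and $u$, so we prove symmetric statements only for $u$.

\subsection{Standard facts}\label{sec:facts}
There are constants $\theta,\eps_0,\eps_1,\eta_0\in(0,1)$ and $K\ge1$,
with $KL\eps_1\le\eps_0$, for which the following hold (see \cite{HP} and
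\cite[Sections 6.4 and 19.1]{KH}).

\smallskip
\noindent(F1) \emph{Stable manifolds.}
The arcs $\hW^\iota(x,\eps_0)$, $x\in\Lambda$, are uniformly $C^{1+}$, and
$E^s$ and $E^u$ are H\"older continuous on $\Lambda$. Lengths in
$\hW^s(x,\eps_0)$ are multiplied by at most $\theta$ under $f$, and so are
lengths in $\hW^u(x,\eps_0)$ under $f^{-1}$.

\smallskip
\noindent(F2) \emph{Local product structure.}
If $x,y\in\Lambda$ and $d(x,y)\le\eps_1$, then
$W^u(x,\eps_0)\cap W^s(y,\eps_0)$ is a single point $[x,y]$, and
\[
d(x,y)\le d_u(x,[x,y])+d_s([x,y],y)\le K\,d(x,y).
\]

\smallskip
\noindent(F3) \emph{Closing lemma.}
If $x\in\Lambda$, $n\ge1$ and $d(x,f^nx)\le\eta_0$, there is $q\in\Lambda$
with $f^nq=q$ and $d(f^ix,f^iq)\le\eps_1$ for $0\le i\le n$.

\smallskip
If $x,y\in\Lambda$ and $d(f^ix,f^iy)\le\eps_1$ for $0\le i\le n$, then
(F1) and the uniqueness in (F2) give
\begin{equation}\label{follow}
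f^i[x,y]=[f^ix,f^iy]\in
W^u(f^ix,\eps_0\theta^{n-i})\cap W^s(f^iy,\eps_0\theta^{i}),
\qquad 0\le i\le n .
\end{equation}

\subsection{Bounded distortion}

\begin{lemma}\label{distortion}
Let $x,y\in\Lambda$ and $n\ge0$.
\begin{enumerate}
\item On the arc $f^{-n}\hW^u(f^nx,\eps_0)$, the map $f^n$ multiplies all
lengths by factors $\asymp J^u_n(x)$.
\item If $d(f^ix,f^iy)\le\eps_1$ for $0\le i\le n$, then
$J^\iota_n(x)\asymp J^\iota_n(y)$ for $\iota=s,u$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point $z$ of the arc in (i) satisfies
$d_u(f^ix,f^iz)\le\eps_0\theta^{n-i}$ for $0\le i\le n$. In (ii),
\eqref{follow} gives $d(f^ix,f^iy)\le\eps_0(\theta^i+\theta^{n-i})$. By
(F1), the logarithm of the derivative of $f$ in a leaf direction is
uniformly H\"older along the arcs and on $\Lambda$. So in both cases the
logarithm of the ratio of the two derivatives of $f^n$ is bounded by the
sum of a geometric series.
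\end{proof}

\subsection{Holonomies and rectangles}
Put $\eps=\eps_1/(8K^2L)$. For $x\in\Lambda$, define
\[
\pi_x:W^s(x,\eps)\times W^u(x,\eps)\to\Lambda,\qquad \pi_x(w,z)=[w,z],
\]
and call its image the \emph{rectangle} $R(x)$. For $r\le\eps$, the image
of $W^s(x,r)\times W^u(x,r)$ is a neighbourhood of $x$ in $\Lambda$,
because $y=[[y,x],[x,y]]$ lies in it when $d(x,y)\le r/K$.

\begin{lemma}\label{holonomy}
If $x,v\in\Lambda$ and $d(x,v)\le\eps$, then the holonomies
$a\mapsto[v,a]$ on $W^u(x,\eps)$ and $a\mapsto[a,v]$ on $W^s(x,\eps)$ are
bi-Lipschitz for the leaf distances. The maps $\pi_x$ are also
bi-Lipschitz. All the constants are independent of $x$ and $v$.
\end{lemma}

\begin{proof}
Let $a,b\in W^u(x,\eps)$ and put $y=[v,a]$. Then $d(y,b)\le4K\eps$,
$[y,b]=[v,b]$ and $[b,y]=a$, so we have to show that
\[
d_u(y,[y,b])\asymp d_u(b,[b,y]).
\]
If $d(f^iy,f^ib)\le\eps_1$ for all $i\ge0$, both sides vanish by
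\eqref{follow}. Otherwise, let $n$ be the largest integer such that this
inequality holds for $0\le i\le n$. Then $d(f^ny,f^nb)>\eps_1/L$, whereas
$d_s(f^n[y,b],f^nb)\le4K^2\eps=\eps_1/(2L)$. Hence
\[
\eps_1/(2L)\le d_u(f^ny,f^n[y,b])\le\eps_0 ,
\]
and Lemma \ref{distortion}(i) gives $d_u(y,[y,b])\asymp1/J^u_n(y)$.
Interchanging $y$ and $b$ gives $d_u(b,[b,y])\asymp1/J^u_n(b)$, with the
same $n$. Now apply Lemma \ref{distortion}(ii).

Two points $[w,z]$ and $[w',z']$ of $R(x)$ are at most $6K\eps\le\eps_1$
apart, and their bracket is $[w,z']$. By (F2) and the first part, their
distance is
\[
\asymp d_u([w,z],[w,z'])+d_s([w,z'],[w',z'])
\asymp d_u(z,z')+d_s(w,w'). \qedhere
\]
\end{proof}

\section{Geometric measures}\label{sec:geom}

In this section we show that $H$ is locally comparable to a product of
Hausdorff measures on leaves, and we estimate its Jacobian.

\subsection{Self-similarity of leaf segments}

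\begin{lemma}\label{copies}
For all $x,y\in\Lambda$ and $r,\rho\in(0,\eps]$, there is a map
$\phi:W^\iota(x,r)\to W^\iota(y,\rho)$ such that
$d_\iota(\phi a,\phi b)\asymp(\rho/r)\,d_\iota(a,b)$ for all $a,b$.
\end{lemma}

\begin{proof}
Suppose first that $r=\rho=\eps$. Put $\eta=\eps/(2K)$ and choose $j_0$
with $2K\eps\theta^{j_0}\le\eta$. A dense forward orbit contains two
finite $\eta$-dense pieces separated by at least $j_0$ iterates. So there
is $j_1$, independent of $x$ and $y$, such that $d(z,y)\le\eta$ and
$d(f^jz,x)\le\eta$ for some $z\in\Lambda$ and $j_0\le j\le j_1$. Each of
the maps
\[
W^u(x,\eps)\xrightarrow{\ [f^jz,\,\cdot\,]\ }W^u(f^jz,2K\eps)
\xrightarrow{\ f^{-j}\ }W^u(z,\eta)
\xrightarrow{\ [y,\,\cdot\,]\ }W^u(y,\eps)
\]
is uniformly bi-Lipschitz onto its image, by Lemma \ref{holonomy} and
because $j\le j_1$. Their composition is the required map.

In general, consider the arcs $A_n(x)=f^{-n}\hW^u(f^nx,\eps)$, which
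decrease from $\hW^u(x,\eps)$ to $\{x\}$. By Lemma \ref{distortion}(i),
$A_n(x)$ extends a distance $\asymp1/J^u_n(x)$ on each side of $x$. Let
$n$ be largest with $A_n(x)\supset\hW^u(x,r)$, and let $m\ge0$ be least
with $A_m(y)\subset\hW^u(y,\rho)$. Since $J^u_{k+1}\asymp J^u_k$, we have
$J^u_n(x)\asymp1/r$ and $J^u_m(y)\asymp1/\rho$. Take
$\phi=f^{-m}\circ\phi_0\circ f^n$, where
$\phi_0:W^u(f^nx,\eps)\to W^u(f^my,\eps)$ is given by the first case, and
use Lemma \ref{distortion}(i).
\end{proof}

In particular, all these $\iota$-leaf segments have the same Hausdorff
dimension $\delta_\iota\le1$. Let $m^\iota$ be the
$\delta_\iota$-dimensional Hausdorff measure, for $d_\iota$, on the
$\iota$-leaves intersected with $\Lambda$.

\subsection{Hausdorff measure on leaves}

\begin{lemma}\label{regular}
For all $x\in\Lambda$ and $0<r\le\eps$, we have
$m^\iota(W^\iota(x,r))\asymp r^{\delta_\iota}$.
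\end{lemma}

\begin{proof}
We drop the index $\iota$ and write $|U|$ for the diameter of $U$. Fix
$X=W(x_0,\eps)$. By Lemma \ref{copies} there is $C\ge1$ such that each
$W(x,r)$, $r\le\eps$, embeds in $X$ with $Cr$-Lipschitz inverse, and $X$
embeds in $W(x,r)$ with $(C/r)$-Lipschitz inverse. Hence
\begin{equation}\label{scale}
(r/C)^\delta\, m(X)\le m(W(x,r))\le (Cr)^\delta\, m(X),
\end{equation}
and it suffices to show that $0<m(X)<\infty$.

\emph{Positivity.} This is clear if $\delta=0$. Otherwise let
$0<t<\delta$, and let $c_t(Y)$ be the infimum of $\sum|U_k|^t$ over all
countable covers of $Y$, with no restriction on the diameters. Then
$0<c_t(X)<\infty$ and $c_t(W(x,r))\le(Cr)^tc_t(X)$. As $c_t$ is
subadditive, every finite cover of $X$ by segments $W(x_i,r_i)$,
$r_i\le\eps$, satisfies $\sum(Cr_i)^t\ge1$. Letting $t\uparrow\delta$
gives $\sum r_i^\delta\ge C^{-\delta}$. By compactness, any cover of $X$
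by small sets yields such a finite cover, with radii exceeding the
diameters of the sets by as little as we like. So $m(X)\ge C^{-\delta}$.

\emph{Finiteness.} Let $r\le\eps/2$, and let $x_1,\dots,x_N$ be a maximal
set of points of $W(x_0,\eps/2)$ at mutual distances at least $3r$. We
claim that $N\le(C/r)^t$ for every $t>\delta$. We may assume $N\ge2$. The
embeddings $\phi_i:X\to W(x_i,r)\subset X$ have images at mutual distances
at least $r$. Since $X$ is compact and $\cH^t(X)=0$, it has finite covers
$\{U_k\}$ with $\sum|U_k|^t<r^t$. Choose one with the fewest members. Each
$U_k$ meets at most one image $\phi_i(X)$. So, for some $i$, the members
meeting $\phi_i(X)$ contribute less than $r^t/N$ to the sum. Their
preimages under $\phi_i$ form a cover of $X$ with fewer members. By
minimality $r^t\le(C/r)^t\,r^t/N$, which is the claim.

Therefore $W(x_0,\eps/2)$ is covered by $N\le(C/r)^\delta$ sets of
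diameter at most $6r$. Letting $r\to0$, we find that its measure is at
most $(6C)^\delta$, and $m(X)<\infty$ by \eqref{scale}.
\end{proof}

\subsection{The Jacobian}\label{sec:jac}
We use the following form of the density theorem
\cite[Theorem 6.9]{Mattila}. Let $\nu$ be a finite Borel measure on
$\R^2$ and $A$ a Borel set. If $c^{-1}r^t\le\nu(B(a,r))\le c\,r^t$ for all
$a\in A$ and all small $r$, then
$C^{-1}\cH^t(A)\le\nu(A)\le C\,\cH^t(A)$, where $C$ depends only on $c$
and $t$.

\begin{lemma}\label{jacobian}\
\begin{enumerate}
\item For every $x\in\Lambda$ and every Borel set $A\subset R(x)$,
\[
H(A)\asymp(m^s\times m^u)(\pi_x^{-1}A).
\]
In particular, $H$ is finite, and is positive on non-empty open subsets of
$\Lambda$.
\item For every $n\in\Z$ and every Borel set $A\subset\Lambda$,
\[
H(f^nA)\asymp\int_A\Delta_n\,dH .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Using arc length, regard $W^s(x,2\eps)\times W^u(x,2\eps)$ as a
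compact subset of $\R^2$ carrying the measure $\nu=m^s\times m^u$. By
Lemma \ref{regular}, $\nu$ is finite and
$\nu(B(a,r))\asymp r^{\delta_s+\delta_u}$ for $r\le\eps$ and $a$ in the
domain of $\pi_x$. So $\nu\asymp\cH^{\delta_s+\delta_u}$ on this domain,
and Lemma \ref{holonomy} transfers the estimate to $R(x)$.

(ii) Fix $n$ and $x$. For small $r$, the following hold on
$V=\pi_x(W^s(x,r)\times W^u(x,r))$. The set $f^nV$ lies in $R(f^nx)$, and
$f^n[w,z]=[f^nw,f^nz]$. On $W^\iota(x,r)$, the map $f^n$ multiplies
$d_\iota$ by $J^\iota_n(x)$ up to a factor $2$. On $V$, the function
$\Delta_n$ equals $\Delta_n(x)$ up to a factor $2$. Thus, in the
coordinates $\pi_x$ and $\pi_{f^nx}$, the map $f^n$ is a product map which
multiplies $m^s\times m^u$ by $\Delta_n(x)$ up to a factor $4$. By (i),
the estimate holds for $A\subset V$, with a constant independent of $n$
and $x$. Finitely many such neighbourhoods $V$ cover $\Lambda$. Split $A$
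into disjoint Borel pieces, each inside one of them, and add.
\end{proof}

\section{Eigenvalues}\label{sec:eig}

The functions $\Delta_n$ are continuous and satisfy
$\Delta_{n+k}=(\Delta_n\circ f^k)\,\Delta_k$. At a point $x$ of period $p$
we have $\Delta_p(x)=\lambda_s(x)^{\delta_s}\lambda_u(x)^{\delta_u}$.

\begin{lemma}\label{periodic}
Formula \eqref{formula} holds if, and only if, $\log\Delta_n(x)$ is
bounded uniformly in $n\in\Z$ and $x\in\Lambda$.
\end{lemma}

\begin{proof}
If $x$ has period $p$, then $\log\Delta_{kp}(x)=k\log\Delta_p(x)$, so
boundedness implies \eqref{formula}.

Conversely, assume \eqref{formula}. Take $z$ with a dense forward orbit,
and $N$ such that $z,fz,\dots,f^Nz$ is $\eta_0$-dense. Given $n>N$, choose
$0\le i\le N$ with $d(f^iz,f^nz)\le\eta_0$. By (F3) and Lemma
\ref{distortion}(ii), there is $q=f^{n-i}q$ with
$\Delta_{n-i}(f^iz)\asymp\Delta_{n-i}(q)=1$. As $N$ is fixed, it follows
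that $\Delta_n(z)\asymp1$ for all $n\ge0$. Hence
$\Delta_n(f^kz)=\Delta_{n+k}(z)/\Delta_k(z)\asymp1$ for all $n,k\ge0$. By
continuity $\Delta_n\asymp1$ on $\Lambda$, and then also
$\Delta_{-n}=1/(\Delta_n\circ f^{-n})\asymp1$.
\end{proof}

\section{Invariant Hausdorff measures}\label{sec:final}

\subsection{Invariant densities}

\begin{lemma}\label{density}
If $\mu=hH$ is an $f$-invariant probability measure, then $h$ is
essentially bounded away from $0$ and $\infty$ with respect to $H$.
\end{lemma}

\begin{proof}
For $g\in L^1(H)$, let $P^ng$ be the density of $f^n_*(gH)$. The operator
$P^n$ is an isometry of $L^1(H)$ and fixes $h$. By Lemma
\ref{jacobian}(ii), for $g\ge0$,
\begin{equation}\label{transfer}
P^ng\asymp(g\circ f^{-n})\,\Delta_{-n}\qquad\text{almost everywhere.}
\end{equation}
Choose strictly positive continuous functions $g_k$ with
$\|g_k-h\|_1\le2^{-k}$. Since $\log g_k$ is uniformly continuous, (F1)
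gives $n_k\ge0$ such that
\[
g_k(f^{-n_k}y)\le2\,g_k(f^{-n_k}z)\qquad
\text{whenever } y\in\Lambda \text{ and } z\in W^u(y,\eps_1).
\]
For such $y$ and $z$, Lemma \ref{distortion}(ii), applied to their
backward orbits, also gives $\Delta_{-n_k}(y)\asymp\Delta_{-n_k}(z)$. On
the other hand $\|P^{n_k}g_k-h\|_1\le2^{-k}$, so $P^{n_k}g_k\to h$ almost
everywhere. Let $Y$ be a Borel set of full $H$-measure on which $h$ is
finite, this convergence holds, and \eqref{transfer} holds for all the
pairs $(g_k,n_k)$. Letting $k\to\infty$, we obtain a constant $C$ such
that
\begin{equation}\label{leafwise}
h(y)\le C\,h(z)\qquad\text{whenever } y,z\in Y
\text{ and } z\in W^u(y,\eps_1).
\end{equation}
The same argument applies to $f^{-1}$. After shrinking $Y$ and increasing
$C$, we may therefore assume that \eqref{leafwise} holds for $W^s$ as
well.

Consider a rectangle $R(x)$. By Lemma \ref{jacobian}(i) and Fubini's
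theorem, for $(H\times H)$-almost every pair of points $[w,z]$ and
$[w',z']$ in $R(x)$, both of them and $[w,z']$ belong to $Y$. The point
$[w,z']$ is within $4K\eps\le\eps_1$ of the first along an unstable leaf,
and of the second along a stable leaf. Hence
$h([w,z])\le C\,h([w,z'])\le C^2h([w',z'])$, and so
\[
\esssup_{R(x)}h\le C^2\essinf_{R(x)}h<\infty .
\]
If $x\in\supp\mu$, the left side is positive. Then $h$ is essentially
bounded away from $0$ and $\infty$ on $R(x)$. As $H$ is positive on open
sets, $\supp\mu$ contains the interior of $R(x)$ in $\Lambda$. The
non-empty closed invariant set $\supp\mu$ is therefore open in $\Lambda$,
and equals $\Lambda$ by transitivity. We conclude by covering $\Lambda$
with finitely many rectangles.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\mu\ll H$ is an invariant probability measure. By Lemmas
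\ref{jacobian}(ii) and \ref{density}, for all Borel sets $A$ and all
$n\in\Z$,
\[
\int_A\Delta_n\,dH\asymp H(f^nA)\asymp\mu(f^nA)=\mu(A)\asymp H(A),
\]
with constants that may depend on $\mu$ but not on $A$ or $n$. Since
$\Delta_n$ is continuous and $H$ has full support, $\log\Delta_n$ is
uniformly bounded on all of $\Lambda$. Lemma \ref{periodic} gives
\eqref{formula}.

Conversely, suppose that \eqref{formula} holds. By Lemmas \ref{periodic}
and \ref{jacobian}(ii), there is $C$ with $f^j_*H\le CH$ for all $j$. Any
weak$^*$ limit point $\mu$ of the probability measures
\[
\frac1{nH(\Lambda)}\sum_{j=0}^{n-1}f^j_*H
\]
is invariant. Integrating non-negative continuous functions shows that
$\mu\le CH/H(\Lambda)$, so $\mu\ll H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complement}]
The bounds on the density are Lemma \ref{density}. If $h_1H$ and $h_2H$
were distinct invariant probability measures, then $(h_1-h_2)^+H$ would be
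a non-zero invariant measure, because $f$ is invertible. Its density
vanishes on a set of positive $H$-measure, since $\int(h_1-h_2)\,dH=0$.
After normalisation, this contradicts Lemma \ref{density}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barreira} L. Barreira, Hyperbolicity and recurrence in dynamical
systems: a survey of recent results, arXiv:math/0210267 (2002).

\bibitem{Bowen} R. Bowen, \emph{Equilibrium States and the Ergodic Theory
of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{CPZ} V. Climenhaga, Ya. Pesin and A. Zelerowicz, Equilibrium
states in dynamical systems via geometric measure theory, \emph{Bull.
Amer. Math. Soc.} 56 (2019), 569--610.

\bibitem{Falconer} K. J. Falconer, Dimensions and measures of quasi
self-similar sets, \emph{Proc. Amer. Math. Soc.} 106 (1989), 543--554.

\bibitem{HP} M. Hirsch and C. Pugh, Stable manifolds and hyperbolic sets,
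\emph{Proc. Sympos. Pure Math.} 14, Amer. Math. Soc., 1970, 133--163.

\bibitem{Hopf} E. Hopf, Statistik der geod\"atischen Linien in
Mannigfaltigkeiten negativer Kr\"ummung, \emph{Ber. Verh. S\"achs. Akad.
Wiss. Leipzig} 91 (1939), 261--304.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern
Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{LY} A. Lasota and J. A. Yorke, On the existence of invariant
measures for piecewise monotonic transformations, \emph{Trans. Amer. Math.
Soc.} 186 (1973), 481--488.

\bibitem{Livsic} A. N. Liv\v sic, Homology properties of Y-systems,
\emph{Math. Notes} 10 (1971), 758--763.

\bibitem{LS} A. N. Liv\v sic and Ja. G. Sinai, On invariant measures
compatible with the smooth structure for transitive U-systems,
\emph{Soviet Math. Dokl.} 13 (1972), 1656--1659.

\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in
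Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MM} H. McCluskey and A. Manning, Hausdorff dimension for
horseshoes, \emph{Ergodic Theory Dynam. Systems} 3 (1983), 251--260.

\bibitem{McL} J. McLaughlin, A note on Hausdorff measures of
quasi-self-similar sets, \emph{Proc. Amer. Math. Soc.} 100 (1987),
183--186.

\bibitem{Pesin} Ya. Pesin, \emph{Dimension Theory in Dynamical Systems},
University of Chicago Press, 1997.

\bibitem{PRhol} A. A. Pinto and D. A. Rand, Smoothness of holonomies for
codimension 1 hyperbolic dynamics, \emph{Bull. London Math. Soc.} 34
(2002), 341--352.

\bibitem{PR} A. A. Pinto and D. A. Rand, Geometric measures for hyperbolic
sets on surfaces, Stony Brook IMS Preprint 2006/03, arXiv:math/0605402.

\bibitem{Young} L.-S. Young, Dimension, entropy and Lyapunov exponents,
\emph{Ergodic Theory Dynam. Systems} 2 (1982), 109--124.

\end{thebibliography}

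\end{document}
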